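# A Structure-Independent Limit on Color Superconductivity in Neutral 2-flavor Quark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charge neutrality separates the $u$ and $d$ Fermi surfaces and eventually destroys two-flavor color superconductivity. The point where this happens has so far been computed for chosen forms of the condensate. We bound it for all forms at once, in the chirally restored mean-field Nambu–Jona-Lasinio model. The normal phase is proved to lie below every scalar diquark condensate, of any amplitude, crystal structure and color texture, when $\delta\mu>c_*\Delta_0$. Here $2\delta\mu$ is the mismatch, $\Delta_0$ is the BCS gap scale, and $c_*=1.335\ldots$ is given in closed form. The proof keeps antiquarks and the finite cutoff, and uses no weak-coupling or Ginzburg–Landau expansion. In neutral matter it excludes uniform, gapless, crystalline and mixed ground states whenever $\Delta_0\le0.374\,\mu_e$. At weak coupling it confines the end of the crystalline window, for which trial states give only lower bounds, to $0.754\le\delta\mu/\Delta_0\le1.336$.

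## I. INTRODUCTION

Cold dense quark matter is expected to be a color superconductor. In bulk it must also be neutral. With two flavors this requires about twice as many $d$ quarks as $u$ quarks, so the Fermi momenta of the pairing partners differ by the electron chemical potential $\mu_e=2\delta\mu$.

Huang, Zhuang and Chao [1] solved the gap and neutrality equations of the Nambu–Jona-Lasinio (NJL) model for a uniform condensate. They found a strongly reduced gap, which for their parameters closes near $\mu=535$ MeV. The uniform solution close to this end point is the gapless 2SC phase [2], which has a chromomagnetic instability [3]. Its end point is therefore not the end of pairing. Mixed phases [4] and neutral versions [5] of the Larkin–Ovchinnikov–Fulde–Ferrell (LOFF) state [6,7] survive beyond it.

How far pairing survives depends on the spatial structure. At weak coupling a single plane wave lasts up to $\delta\mu=0.754\Delta_0$ [6,7]. A Ginzburg–Landau survey of 23 crystals found a first-order transition at $\delta\mu\simeq3.6\Delta_0$ for the body-centered cube, and potentials unbounded below for several other structures [8]. Its authors stressed that the expansion is then uncontrolled. Numerical studies of selected structures place the transition only about 4% above the plane-wave value [9,10]. One-dimensional modulations have also been optimized [11], and a recent NJL study combines a plane-wave condensate with a chiral density wave [12]. None of these calculations can exclude an untested structure that survives to a much larger mismatch. A linear stability analysis cannot do so either, because the transition is of first order.

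Rigorous results for unequal chemical potentials were obtained by Freiji, Hainzl and Seiringer [13], who gave a criterion for the absence of solutions of the gap equation, and by Lemm and Roos [14], who characterized the first-order threshold. Both works assume translation invariance. We know of no earlier explicit bound on the critical mismatch that covers all inhomogeneous condensates.

In this paper we derive such a bound and apply it to the neutral matter of Ref. [1]. In Sec. II we prove a trace inequality which bounds the full thermodynamic potential from below by a quadratic form. In Sec. III we evaluate this form and impose charge neutrality. Sec. IV compares the results with earlier work, and Sec. V contains the conclusions.

## II. THERMODYNAMIC POTENTIAL

### A. The Lagrangian

We use the model of Ref. [1] in the chiral limit,

$$
{\cal L}=\bar\psi i\gamma^\mu\partial_\mu\psi+G_S\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right]+G_D\sum_{c=1}^3\Phi^{c\dagger}\Phi^c,
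\qquad \Phi^c=i\bar\psi^C\varepsilon\,\epsilon^c\gamma_5\psi, \tag{1}
$$

where $\varepsilon$ and $\epsilon^c$ are the antisymmetric flavor and color tensors. The quark fields contain the modes $|{\bf p}|\le\Lambda$. We consider the chirally restored regime, where the pairing of Ref. [1] takes place, and set the scalar and pseudoscalar mean fields to zero. The temperature is zero except in Sec. III F.

The state may be periodic with respect to any lattice. The unit cell can be arbitrarily large and the profile inside it is unrestricted, so arrays of droplets or slabs are included. An overline on a field denotes its spatial average. With $\phi^c({\bf r})=\langle\Phi^c({\bf r})\rangle$ and $|\phi|^2=\sum_c|\phi^c|^2$, the mean-field energy density is

$$
{\cal E}={\cal E}_{\rm kin}-G_D\overline{|\phi|^2}, \tag{2}
$$

where ${\cal E}_{\rm kin}$ includes massless electrons. The gap field enters through

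$$
-G_D|\phi|^2=\min_\Delta\Big[\frac{|\Delta|^2}{4G_D}+{\rm Re}\sum_c\Delta^{c*}\phi^c\Big], \tag{3}
$$

with the minimum at $\Delta^c=-2G_D\phi^c$.

The quark chemical potentials are

$$
\mu_u=\mu-\tfrac23\mu_e=\bar\mu-\delta\mu,\qquad \mu_d=\mu+\tfrac13\mu_e=\bar\mu+\delta\mu . \tag{4}
$$

Let $\Omega[\Delta]$ be the thermodynamic potential of quarks and electrons in a given field $\Delta^c({\bf r})$, including the term $\overline{|\Delta|^2}/4G_D$. It is a minimum over all states in that field. Hence every state with mean quark density $n$ and mean electric charge density $n_Q$ obeys

$$
{\cal E}-\mu n+\mu_en_Q\ \ge\ \Omega[\Delta],\qquad\Delta=-2G_D\phi . \tag{5}
$$

### B. Potential of an arbitrary condensate

The condensate couples $u$ and $d$ quarks of equal chirality $h=\pm1$. In terms of the Weyl fields $u_h$ and $i\sigma_2d_h^*$, the Nambu–Gorkov Hamiltonian is

$$
H_h=\begin{pmatrix}h\,\boldsymbol\sigma\cdot{\bf p}-\mu_u&D\\ D^\dagger&\mu_d-h\,\boldsymbol\sigma\cdot{\bf p}\end{pmatrix},
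\qquad D_{\alpha\beta}=\epsilon_{\alpha\beta c}\sum_{\bf q}\Delta^c_{\bf q}\,e^{2i{\bf q}\cdot{\bf r}}, \tag{6}
$$

restricted to $|{\bf p}|\le\Lambda$. A constant phase has been absorbed into $u_h$.

The sum of the negative eigenvalues of $H_h$ is $\frac12({\rm Tr}H_h-{\rm Tr}|H_h|)$, and ${\rm Tr}H_h$ does not depend on $\Delta$. Writing $H_{h,0}$ for the Hamiltonian at $\Delta=0$, we have

$$
\Omega[\Delta]-\Omega[0]=\frac{\overline{|\Delta|^2}}{4G_D}-\frac12\sum_h\int_{\rm BZ}\frac{d^3p}{(2\pi)^3}\,{\rm Tr}\big(|H_h|-|H_{h,0}|\big). \tag{7}
$$

The integral runs over the Brillouin zone. Because of the cutoff, the trace at each Bloch momentum is that of a finite matrix.

For constant $\Delta$ the paired levels are $\delta\mu\pm\sqrt{(k-\bar\mu)^2+|\Delta|^2}$ with $k=\pm|{\bf p}|$. Eq. (7) then reproduces the potential of Ref. [1] at zero quark mass and zero color chemical potential.

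### C. A trace inequality

Consider a finite Hermitian matrix

$$
H=H_0+V,\qquad H_0=\begin{pmatrix}{\rm diag}(a_i)&0\\0&{\rm diag}(b_j)\end{pmatrix},\qquad V=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},
$$

with all $a_i,b_j\neq0$. We show that for every $D$

$$
\tfrac12{\rm Tr}\big(|H|-|H_0|\big)\le\sum_{ij}\kappa(a_i,b_j)\,|D_{ij}|^2, \tag{8}
$$

where

$$
\kappa(a,b)=\begin{cases}\big(|a|+|b|\big)^{-1},&ab<0,\\[3pt] \big(\sqrt{|a|}+\sqrt{|b|}\big)^{-2},&ab>0.\end{cases} \tag{9}
$$

The first line is the kernel of second-order perturbation theory. The pairs with $ab>0$ are Pauli blocked and do not contribute at second order. The second line limits what they can contribute at finite amplitude.

Let $\Gamma$ and $\Gamma_0$ be the projectors on the negative eigenspaces of $H$ and $H_0$, and let $F=\Gamma-\Gamma_0$. Since ${\rm Tr}V={\rm Tr}V\Gamma_0=0$,

$$
\tfrac12{\rm Tr}\big(|H|-|H_0|\big)=-{\rm Tr}H_0F-{\rm Tr}VF . \tag{10}
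$$

Define the positive semidefinite matrices

$$
F_+=(1-\Gamma_0)F(1-\Gamma_0),\qquad F_-=-\Gamma_0F\Gamma_0 .
$$

From $\Gamma^2=\Gamma$ and $\Gamma_0^2=\Gamma_0$ one finds $F^2=F_++F_-$. If $e_m$ runs over all the $a_i$ and $b_j$, then

$$
{\rm Tr}H_0F={\rm Tr}|H_0|F^2=\tfrac12\sum_{mn}\big(|e_m|+|e_n|\big)|F_{mn}|^2 . \tag{11}
$$

This identity is known from work on the stability of the Dirac sea [15], and a thermal counterpart is used in BCS theory [16]. Alone it would give the kernel $(|a|+|b|)^{-1}$ for all pairs.

To improve on it for the blocked pairs we use the positivity of $F_\pm$. Let $S$ be diagonal, with $s_m=+\sqrt{|e_m|}$ in the upper block and $s_m=-\sqrt{|e_m|}$ in the lower block. The trace of a product of two positive semidefinite matrices is nonnegative, so

$$
0\le{\rm Tr}\big[F_+(SF_+S)\big]+{\rm Tr}\big[F_-(SF_-S)\big]=\sum_{e_me_n>0}s_ms_n|F_{mn}|^2 . \tag{12}
$$

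Subtracting this from Eq. (11) gives

$$
{\rm Tr}H_0F\ge\frac12\sum_{e_me_n<0}\big(|e_m|+|e_n|\big)|F_{mn}|^2+\frac12\sum_{e_me_n>0}(s_m-s_n)^2|F_{mn}|^2
\ge\sum_{ij}\frac{|F_{ij}|^2}{\kappa(a_i,b_j)} . \tag{13}
$$

In the last step we kept only the entries that connect the two blocks. The right side of Eq. (10) is therefore at most

$$
\sum_{ij}\Big(2|D_{ij}||F_{ij}|-\frac{|F_{ij}|^2}{\kappa(a_i,b_j)}\Big)\le\sum_{ij}\kappa(a_i,b_j)|D_{ij}|^2,
$$

which proves Eq. (8).

The kernel cannot be lowered at any point $(a,b)$, as $2\times2$ matrices show. For $ab<0$ the bound is saturated as $D\to0$. For $a,b>0$ and $|D|^2=\sqrt{ab}\,(\sqrt a+\sqrt b)^2$, the lower eigenvalue is $-\sqrt{ab}$ and Eq. (8) is an equality. The case $a,b<0$ follows from $H\to-H$.

### D. Lower bound on the potential

We apply Eq. (8) at each Bloch momentum; those with a zero level form a set of measure zero. The unperturbed levels are

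$$
a=k-\mu_u,\quad b=\mu_d-k',\qquad k=s|{\bf p}|,\quad k'=s'|{\bf p}'|,\quad s,s'=\pm1 .
$$

Two such levels are connected only by the Fourier component with $2{\bf q}={\bf p}-{\bf p}'$. Their squared spinor overlap is $(1+ss'\hat{\bf p}\cdot\hat{\bf p}')/2$. The color sum gives $2|\Delta_{\bf q}|^2$, and the chirality sum gives another factor 2. The sum over reciprocal lattice vectors extends the Brillouin zone to all momenta. Thus

$$
\Omega[\Delta]-\Omega[0]\ge\sum_{\bf q}|\Delta_{\bf q}|^2\Big[\frac1{4G_D}-\frac{\chi(q)}{\pi^2}\Big], \tag{14}
$$

with $q=|{\bf q}|$ and

$$
\chi(q)=4\pi^2\int_{|{\bf p}|,|{\bf p}'|\le\Lambda}\frac{d^3p}{(2\pi)^3}\sum_{ss'}\frac{1+ss'\hat{\bf p}\cdot\hat{\bf p}'}{2}\,\kappa(a,b). \tag{15}
$$

Eq. (14) holds at every amplitude, and it does not couple different Fourier components. The search over crystal structures is reduced to bounding one function of one variable.

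## III. PAIRING BOUND AND CHARGE NEUTRALITY CONDITION

Let $z=1.19968\ldots$ be the usual LOFF number, defined by

$$
\ln\frac{z+1}{z-1}=2z . \tag{16}
$$

We assume

$$
0<\delta\mu\le\bar\mu/3,\qquad \bar\mu+(1+z)\,\delta\mu\le\Lambda . \tag{17}
$$

### A. Reduction to a double integral

Put $P=(k+k')/2$ and $t=(k-k')/2$. For $q>0$ we have

$$
d^3p=\frac{\pi}{q}\,|kk'|\,dk\,dk',\qquad \frac{1+ss'\hat{\bf p}\cdot\hat{\bf p}'}2=\frac{P^2-q^2}{kk'},\qquad dk\,dk'=2\,dP\,dt .
$$

The triangle inequalities select region I, $|t|\le q\le|P|$, for $s=s'$, and region II, $|P|\le q\le|t|$, for $s=-s'$. In both regions the cutoff requires $|P|+|t|\le\Lambda$. Hence

$$
\chi(q)=\frac1{2q}\int_{\rm I\,\cup\,II}dP\,dt\;|P^2-q^2|\,W(k,k'),\qquad W(k,k')=2\kappa(k-\mu_u,\mu_d-k') . \tag{18}
$$

With $x=P-\bar\mu$ and $y=t+\delta\mu$, the levels are $a=y+x$ and $b=y-x$, so

$$
W=w(x,y)=\begin{cases}1/|x|,&|x|>|y|,\\[3pt] 1\big/\big(|y|+\sqrt{y^2-x^2}\big),&|x|<|y|.\end{cases} \tag{19}
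$$

At fixed $x$, this function is nonincreasing in $|y|$.

### B. The quark–antiquark terms

Region II mixes positive- and negative-energy modes. We control it with the inequality

$$
W(k,-k')+W(-k,k')\le W(k,k')+W(-k,-k'),\qquad k,k'\ge0, \tag{20}
$$

which holds when $\frac12\le\mu_d/\mu_u\le2$, that is, when $|\delta\mu|\le\bar\mu/3$.

To prove it, set $A=k+\mu_u\ge|a|$ and $B=\mu_d+k'\ge|b|$. Then Eq. (20) reads

$$
\kappa(a,B)+\kappa(-A,b)\le\kappa(a,b)+\kappa(-A,B). \tag{21}
$$

*Case $ab<0$.* The left side is at most $(|a|+B)^{-1}+(A+|b|)^{-1}$. The right side equals $(|a|+|b|)^{-1}+(A+B)^{-1}$. The inequality follows from the convexity of the reciprocal.

*Case $a,b>0$.* Let $v=(\sqrt b+\sqrt B)/2$. Since $b+B=2\mu_d$, we have $v\le\sqrt{\mu_d}$. Using $(\sqrt a+\sqrt b)(\sqrt a+\sqrt B)\le(\sqrt a+v)^2$, we find

$$
\kappa(a,b)-\kappa(a,B)=\frac{(B-b)(\sqrt a+v)}{v\,(\sqrt a+\sqrt b)^2(\sqrt a+\sqrt B)^2}\ge\frac{B-b}{\sqrt{\mu_d}\,(\sqrt a+\sqrt{\mu_d})^3}.
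$$

On the other hand, $A=a+2\mu_u\ge a+\mu_d$ gives

$$
\kappa(-A,b)-\kappa(-A,B)=\frac{B-b}{(A+b)(A+B)}\le\frac{B-b}{A(A+2\mu_d)}\le\frac{B-b}{(a+\mu_d)(a+3\mu_d)} .
$$

With $a=\mu_d\zeta^2$, Eq. (21) follows from

$$
(\zeta^2+1)(\zeta^2+3)-(1+\zeta)^3=(\zeta-1)^2(\zeta^2+\zeta+2)\ge0 .
$$

*Case $a,b<0$.* The exchange $(k,\mu_u)\leftrightarrow(k',\mu_d)$ sends $(a,b)$ to $(-b,-a)$ and leaves Eq. (20) unchanged. This reduces the case to the previous one and completes the proof.

The map $k'\to-k'$ exchanges $P$ and $t$, and takes region I onto region II. Therefore

$$
\chi(q)=\frac1{2q}\int_{\rm I}dP\,dt\,\big[(P^2-q^2)W(k,k')+(q^2-t^2)W(k,-k')\big].
$$

In region I we have $kk'\ge0$, and both the region and the weights are invariant under $(k,k')\to(-k,-k')$. By Eq. (20), replacing $W(k,-k')$ by $W(k,k')$ can only increase the integral. The total weight then becomes $P^2-t^2\le P^2$. Enlarging the range of $P$, we obtain

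$$
\chi(q)\le\frac1{2q}\int_{-q}^qdt\,J(\delta\mu+t),\qquad J(y)=\int_{-\Lambda}^{\Lambda}dP\,P^2\,w(P-\bar\mu,y). \tag{22}
$$

For $q=0$, Eq. (15) directly gives $\chi(0)=J(\delta\mu)$, which is the limit of the right side.

### C. Maximum over the pair momentum

Let $R=\Lambda-\bar\mu$. For $|y|\le R$, the unblocked range $|x|>|y|$ contributes to $J$ the amount

$$
J_0(y)=\bar\mu^2\ln\frac{\Lambda^2-\bar\mu^2}{y^2}+\Lambda^2-3\bar\mu^2-y^2 . \tag{23}
$$

The blocked range contributes

$$
\int_{-1}^1du\,\frac{\bar\mu^2+y^2u^2}{1+\sqrt{1-u^2}}=(\pi-2)\bar\mu^2+\Big(2-\frac\pi2\Big)y^2 . \tag{24}
$$

The total coefficient of $y^2$ is $1-\pi/2<0$, and $J$ is nonincreasing in $|y|$. Thus for all $y$

$$
J(y)\le\bar\mu^2\big[\ln(\Lambda^2-\bar\mu^2)+\pi-2+2\ell(y)\big]+\Lambda^2-3\bar\mu^2,\qquad \ell(y)=-\ln\min(|y|,R). \tag{25}
$$

It remains to maximize $N(q)/2q$, where $N(q)=\int_{-q}^q\ell(\delta\mu+t)\,dt$. For $q\le\delta\mu$ this average is nondecreasing, because $\ell$ is convex on the positive axis.

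For $q>\delta\mu$ the derivative $N'=\ell(q+\delta\mu)+\ell(q-\delta\mu)$ is nonincreasing. Then $qN'-N$ is nonincreasing too, and any zero of it is a global maximum of the average. As long as $q+\delta\mu\le R$,

$$
qN'-N=\delta\mu\ln\frac{q+\delta\mu}{q-\delta\mu}-2q .
$$

This vanishes at $q=z\,\delta\mu$, which lies in the stated range by Eq. (17). At that point $N/2q=N'/2$, so

$$
\max_q\frac{N(q)}{2q}=-\tfrac12\ln\big[(z^2-1)\,\delta\mu^2\big]. \tag{26}
$$

Combining Eqs. (22), (25) and (26), we have for every $q$

$$
\chi(q)\le\chi_N\equiv\bar\mu^2\Big[\ln\frac{\Lambda^2-\bar\mu^2}{(z^2-1)\,\delta\mu^2}+\pi-2\Big]+\Lambda^2-3\bar\mu^2 . \tag{27}
$$

We now trade the coupling for the scale $\Delta_0$ defined by

$$
\frac{\pi^2}{4G_D}=\bar\mu^2\ln\frac{4(\Lambda^2-\bar\mu^2)}{\Delta_0^2}+\Lambda^2-3\bar\mu^2 . \tag{28}
$$

This is the small-gap form of the 2SC gap equation at $\delta\mu=0$, so $\Delta_0$ is the BCS gap at weak coupling. At any other coupling Eq. (28) serves as a definition and involves no approximation. Eqs. (14), (27) and (28), together with Parseval's identity, give our first result.

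**Result 1.** *Under the conditions (17), every periodic gap field $\Delta^c({\bf r})$ satisfies*

$$
\Omega[\Delta]-\Omega[0]\ \ge\ \frac{2\bar\mu^2}{\pi^2}\,\ln\Big(\frac{\delta\mu}{c_*\Delta_0}\Big)\;\overline{|\Delta|^2},
\qquad c_*=\frac{e^{\pi/2-1}}{2\sqrt{z^2-1}}=1.335\ldots \tag{29}
$$

*In particular, $\Delta=0$ is the unique global minimum when $\delta\mu>c_*\Delta_0$.*

### D. Electric and color charge neutrality

In Ref. [1] the electric and color chemical potentials are adjusted for each condensate. This cannot be carried out for all structures, but it is not needed. Eq. (5) holds for any $\mu_e$, and for a neutral state its left side does not depend on $\mu_e$. We may therefore use the value that belongs to the *normal* phase.

The normal phase is color neutral without color chemical potentials. It is electrically neutral when $2\mu_u^3=\mu_d^3+\mu_e^3$. For $r=\mu_e/\mu_u$ this reads $2r^3+3r^2+3r=1$, so $r\simeq0.25637$ and

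$$
\mu_e\simeq0.21895\,\mu,\qquad\bar\mu\simeq0.96351\,\mu,\qquad\delta\mu\simeq0.10948\,\mu . \tag{30}
$$

The conditions (17) then hold for $\mu\le0.83\Lambda$. Moreover $\Omega[0]={\cal E}_N-\mu n_N$, where $N$ labels the neutral normal phase. Inserting Eq. (29) into Eq. (5) gives the following.

**Result 2.** *Let $0<\mu\le0.83\Lambda$, and take $\mu_e$ and $\bar\mu$ from the neutral normal phase. Every periodic state that is electrically neutral on average satisfies*

$$
{\cal E}-\mu n\ \ge\ {\cal E}_N-\mu n_N+\frac{2\bar\mu^2}{\pi^2}\,\ln\Big(\frac{\mu_e}{2c_*\Delta_0}\Big)\;\overline{|\Delta|^2}. \tag{31}
$$

*If $\pi^2/4G_D>\chi_N$, and in particular if $\Delta_0\le0.374\,\mu_e$, every such state with a condensate lies strictly above normal quark matter.*

The comparison holds at fixed $\mu$, and also at fixed density on setting $n=n_N$. Requiring color neutrality or local neutrality only shrinks the set of competing states. The conclusion also survives the addition of the electrostatic energy of the mean electric or color charge densities, since that energy is nonnegative and vanishes in the normal phase. Mixed phases are thus excluded without any assumption about their surface tension.

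### E. A neutral paired state

For a bound in the other direction we use the plane-wave instability [6,7], which is known to be compatible with neutrality [5]. We derive it in a form valid at finite cutoff.

Take $\Delta^c=\lambda\,\delta^{c3}e^{2i{\bf q}\cdot{\bf r}}$ with $q=z\,\delta\mu$, and let $D$ be the matrix in Eq. (6) at $\lambda=1$. Fix a small $\rho>0$ and select the level pairs with $a_ib_j<0$ and $|a_i|,|b_j|>\rho$. Choose an anti-Hermitian $X$, supported on these pairs, such that

$$
[X,\Gamma_0]_{ij}=-\frac{D_{ij}}{|a_i|+|b_j|} .
$$

Consider the trial projector $\Gamma=e^{\lambda X}\Gamma_0e^{-\lambda X}$. Eq. (11) holds for any projector. Together with Eq. (3) it gives

$$
{\cal E}-\mu n+\mu_en_Q\le\Omega[0]+\lambda^2\Big[\frac1{4G_D}-\frac{\chi_\rho}{\pi^2}\Big]+O(\lambda^3), \tag{32}
$$

where $\chi_\rho$ is Eq. (18) restricted to the selected pairs. At fixed $\rho$ the remainder is uniform in momentum, since $X$ consists of bounded blocks of fixed size.

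The six quark densities are uniform and differ from their normal values by $O(\lambda^2)$. The off-diagonal color charges vanish, because red $u$ quarks mix only with green $d$ holes, and green $u$ quarks only with red $d$ holes. Levels within $\rho$ of a Fermi surface are untouched. We can therefore restore all six densities by shifting the Fermi momenta by $O(\lambda^2)$, at a cost $O(\lambda^4)$ in Eq. (32). The resulting state is locally electric and color neutral and has $n=n_N$.

As $\rho\to0$, $\chi_\rho$ increases to the unblocked part of Eq. (18). To bound this from below, we drop region II and add the range $|P|<q$ with the negative weight $P^2-q^2$. With $L=\Lambda-|t|$, the integral over $P$ is then at least

$$
(\bar\mu^2-q^2)\ln\frac{L^2-\bar\mu^2}{y^2}+L^2-3\bar\mu^2-y^2 .
$$

This expression is exact for $|y|\le L-\bar\mu$. For larger $|y|$ it assigns a negative value to the empty range $|y|<x<L-\bar\mu$, so it remains a lower bound.

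We average over $|t|\le q$ using Eq. (26). The function $\ln(L^2-\bar\mu^2)$ is concave in $|t|$, so its average is at least the mean of its end values. We find $\lim_{\rho\to0}\chi_\rho\ge\chi_P$, where

$$
\chi_P=(\bar\mu^2-q^2)\ln\frac{\sqrt{(\Lambda^2-\bar\mu^2)\,[(\Lambda-q)^2-\bar\mu^2]}}{q^2-\delta\mu^2}+\Lambda^2-\Lambda q-3\bar\mu^2-\delta\mu^2 . \tag{33}
$$

If $\pi^2/4G_D<\chi_P$, choosing first $\rho$ and then $\lambda$ small gives a locally neutral paired state below the normal phase.

Let $G_D^c$ be the infimum of the couplings at which some neutral state, of any structure, lies below the normal phase. For $\chi_P>0$ we have shown that

$$
\frac{\pi^2}{4\chi_N}\ \le\ G_D^c\ \le\ \frac{\pi^2}{4\chi_P}. \tag{34}
$$

### F. Nonzero temperature

Thermal smearing can assist pairing between mismatched Fermi surfaces [2], so we also extend Result 1 to $T>0$. In Eq. (7), $\frac12|H|$ is replaced by $T\ln[2\cosh(H/2T)]$. We use

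$$
T\ln\Big(2\cosh\frac E{2T}\Big)=\int d\omega\,f_T(\omega)\,\frac{|E-\omega|}2,\qquad f_T(\omega)=\frac1{4T\cosh^2(\omega/2T)} . \tag{35}
$$

The two sides agree because they have the same second derivative and the same asymptotes. The shift $H\to H-\omega$ amounts to $\delta\mu\to\delta\mu-\omega$. Hence Eq. (14) holds with $\chi$ averaged over $\omega$ with the probability density $f_T$.

For $|\delta\mu-\omega|\le\bar\mu/3$ we can use Eq. (22). The remaining values of $\omega$ have total weight at most $2e^{-(\bar\mu/3-\delta\mu)/T}$. For these, region I is still bounded by the right side of Eq. (22). Region II is empty for $q>\Lambda$. For $q\le\Lambda$, since $w\le1/\max(|x|,|y|)$, it contributes at most

$$
\frac q2\int_{-q}^qdP\,\Big(2+2\ln_+\frac{\Lambda}{|P-\bar\mu|}\Big)\le4q^2+2q^2\ln\frac\Lambda q\le4\Lambda^2 ,
$$

where $\ln_+$ is the positive part of the logarithm.

The variable $t-\omega$ has an even density that is nonincreasing in $|t-\omega|$, being the convolution of two such densities. It is therefore a mixture of centered uniform distributions, and Eq. (26) bounds the average of $\ell(\delta\mu+t-\omega)$. Under the conditions (17) we obtain

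$$
\Omega_T[\Delta]-\Omega_T[0]\ge\frac{2}{\pi^2}\Big[\bar\mu^2\ln\frac{\delta\mu}{c_*\Delta_0}-4\Lambda^2e^{-(\bar\mu/3-\delta\mu)/T}\Big]\overline{|\Delta|^2}. \tag{36}
$$

For $T\ll\bar\mu/3-\delta\mu$, the constant $c_*$ thus holds up to an exponentially small correction.

## IV. EXPLICIT RESULTS

All numbers in this section follow from substitution into the closed formulas above. We take $G_S=5.0163\ {\rm GeV}^{-2}$ and $\Lambda=653.3$ MeV as in Ref. [1], so that Result 2 applies up to $\mu=542$ MeV.

First we locate the end point of the uniform solution. As its gap closes, its chemical potentials approach Eq. (30), and the gap equation becomes $\pi^2/4G_D=J_0(\delta\mu)$. By Eq. (28) this means $\Delta_0=\mu_e\,e^{\delta\mu^2/2\bar\mu^2}\simeq\mu_e$. For $G_D=\frac34G_S$ it gives $\mu\simeq531$ MeV, consistent with the value of about 535 MeV reported in Ref. [1].

Table I compares this uniform threshold with the bounds (34).

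| $\mu$ (MeV) | $\chi_N$ | $\chi_P$ | $J_0(\delta\mu)$ | Bounds on $G_D^c/G_S$ | Uniform threshold for $G_D/G_S$ |
|---|---|---|---|---|---|
| 400 | 1.012 | 0.771 | 0.719 | 0.48 to 0.64 | 0.68 |
| 500 | 1.155 | 0.761 | 0.696 | 0.42 to 0.65 | 0.71 |
| 535 | 1.174 | 0.698 | 0.649 | 0.41 to 0.71 | 0.76 |

*Table I. Critical diquark coupling of neutral matter. The second to fourth columns are in GeV², and the bounds are rounded outward.*

At $G_D=\frac34G_S$ and $\mu=535$ MeV, a locally neutral paired state still lies below the normal phase. The new information is the lower end of each interval. For example, at $\mu=400$ MeV and $G_D\le0.48\,G_S$, no uniform, gapless, crystalline or mixed scalar condensate can compete with normal quark matter.

Next we treat $\delta\mu$ as a free parameter and take the weak-coupling limit $\Delta_0,\delta\mu\ll\bar\mu,\ \Lambda-\bar\mu$ used in studies of crystalline pairing. Let $\delta\mu_c$ be the mismatch beyond which no condensate is favored. In this limit $\chi_N-\chi_P\to(\pi-2)\bar\mu^2$, and

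$$
0.754\ldots=\frac1{2\sqrt{z^2-1}}\ \le\ \frac{\delta\mu_c}{\Delta_0}\ \le\ \frac{e^{\pi/2-1}}{2\sqrt{z^2-1}}=1.335\ldots \tag{37}
$$

The left inequality is the classical result [6], which the numerical studies [9,10] raise to about 0.78. The right inequality shows that no structure, with any number of harmonics, comes near the Ginzburg–Landau value $3.6$. This includes the face-centered cube and the other structures for which the truncated potential of Ref. [8] gives no limit at all.

## V. CONCLUSIONS

We have bounded the disappearance of two-flavor color superconductivity without assuming a form for the condensate. The trace inequality (8) controls the Pauli-blocked pairs at all amplitudes. It leads to the limit $\delta\mu\le c_*\Delta_0$ for any paired ground state, with $c_*=1.335\ldots$ independent of the cutoff under the conditions (17). Neutral matter is unpaired for $\Delta_0\le0.374\,\mu_e$, and its critical coupling lies in the interval (34).

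These are statements about the scalar diquark channel of the chirally restored model in the mean-field approximation. They do not cover quark masses or coexisting chiral condensates, strange quarks, spin-one pairing within one flavor, or gluon condensates with nonzero field strength [17].

The exact threshold remains undetermined, and we do not claim that $c_*$ is optimal. The kernel (9) is optimal for each pair of levels. However, different pairs saturate it at different amplitudes, while a local field $\Delta({\bf r})$ gives them a common Fourier amplitude. Using this constraint is the natural way to narrow the interval (37).
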